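\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Short proofs of McRae's theorems on integral forms for tensor powers of $L(\frac{1}{2},0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\newtheorem{exam}[rema]{Example}
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent McRae used binary codes to construct integral forms of $L(\frac{1}{2},0)^{\otimes n}$ containing the conformal vector, and he classified the intertwining operators that are integral with respect to the associated forms of modules. We give short, self-contained proofs of both theorems. For the first, the invariant bilinear form embeds each weight space of the proposed integral form in $\Z^d$, where $d$ is the complex dimension. The second follows from a single induction on the Jacobi identity.
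\end{abstract}

\section{Introduction}

Tensor powers of the Virasoro vertex operator algebra $L(\frac{1}{2},0)$ are the starting point for the theory of framed vertex operator algebras, whose best-known example is the moonshine module (\cite{DMZ}, \cite{DGH}). Every framed vertex operator algebra has a form over $\Z[\frac{1}{2}]$ (\cite{DLR}). Over $\Z$ there is an obstruction, because the Virasoro relations at central charge $\frac{1}{2}$ have denominators. McRae showed in \cite{M1} that $V=L(\frac{1}{2},0)^{\otimes n}$ nevertheless has integral forms containing its conformal vector when $n\in4\Z$. Here we simplify the proofs of both main theorems of that paper, which are the only earlier proofs we know of.

The first theorem (\cite{M1} Theorem 5.3) says that certain signed sums $\omega_T$ of the conformal vectors of the tensor factors, indexed by the words of a suitable binary code $\cC$, generate an integral form $V_\cC$ of $V$. The issue is to show that $V_\cC$ is not too large: a weight space of complex dimension $d$ must meet it in a free abelian group of rank $d$. In \cite{M1}, finite generation comes from ordering monomials. The rank is bounded using a $\mathbb{Q}$-form of $L(\frac{1}{2},0)$, which is constructed separately by an argument with minimal linear dependences. We need neither step. The invariant bilinear form is integer-valued on $V_\cC$, so pairing with $d$ independent vectors embeds the group in $\Z^d$. This gives finite generation and the rank at once. The same proof covers modules and determines exactly when a lowest weight vector generates an integral form.

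The second theorem (\cite{M1} Theorem 7.2) says that an intertwining operator has integral matrix coefficients on these forms precisely when its coefficient on the three lowest weight vectors is an integer. The proof in \cite{M1} handles the first two arguments by the main theorem of \cite{M3}. It handles the third by solving a recursion for cross-brackets and then running another induction. We treat all three arguments together. The Jacobi identity relates modes $m_1,m_2,m_3$ on the three modules whenever $m_1+m_2+m_3=-1$, and the triple $(-m,0,m-1)$, suitably ordered, removes a creation operator from whichever argument we choose.

The constructions and the commutator formula \eqref{comm} are McRae's, and the tools we apply to them have familiar sources. Dong and Griess (\cite{DG2} Section 2.2) showed that the bilinear form is integer-valued on any integral form generated by quasi-primary vectors. We use their computation in the opposite logical order, to prove that a subring is an integral form. Trapping a group between a lattice and its dual is the classical way to find an integral basis of a number field. The reduction of three-point functions to lowest weight vectors goes back to \cite{BPZ}; the point here is to do it without division.

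Sections 2 and 3 fix definitions and notation. The two theorems are proved in Sections 4 and 5, and Section 6 recovers the application to framed vertex operator algebras. We take as known the basic theory of vertex operator algebras (\cite{FHL}, \cite{LL}) and the standard facts listed in Section 3. No result of \cite{M1}, \cite{M2} or \cite{M3} is used in the proofs.

\section{Integral forms in vertex operator algebras and modules}

Let $V$ be a vertex operator algebra over $\C$, and write $Y(u,x)=\sum_{k\in\Z}u_kx^{-k-1}$ on any $V$-module. A \textit{vertex subring} is an additive subgroup of $V$ that contains $\mathbf{1}$ and is closed under all the products $u_ku'$. The following definitions agree with those in \cite{M1}.

\begin{defi}
An integral form of $V$ is a vertex subring $V_\Z$ that is the $\Z$-span of a homogeneous $\C$-basis of $V$. Given $V_\Z$, an integral form of a $V$-module $W$ is the $\Z$-span of a homogeneous $\C$-basis of $W$, provided this span is stable under $u_k$ for all $u\in V_\Z$ and $k\in\Z$. An intertwining operator $\Y$ of type $\binom{W^{(3)}}{W^{(1)}\,W^{(2)}}$ is integral with respect to integral forms $M^{(r)}\subseteq W^{(r)}$ if $\Y(M^{(1)},x)M^{(2)}\subseteq M^{(3)}\{x\}$.
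\end{defi}

We use the Jacobi identity for intertwining operators (\cite{FHL} Section 5.4) in component form. For $u\in V$ and $p,q\in\Z$, applying $\mathrm{Res}_{x_0}\mathrm{Res}_{x_1}\,x_0^qx_1^p$ to it gives
\begin{multline}\label{jacobi}
\sum_{j\geq0}\binom{p}{j}x^{p-j}\,\Y(u_{q+j}w_{(1)},x)w_{(2)}\\
=\sum_{j\geq0}\binom{q}{j}\Big((-x)^j\,u_{p+q-j}\Y(w_{(1)},x)w_{(2)}-(-x)^{q-j}\,\Y(w_{(1)},x)u_{p+j}w_{(2)}\Big).
\end{multline}
Only finitely many terms contribute to each power of $x$. The next observation is standard (compare \cite{DG1} Section 5 and \cite{M2} Proposition 2.1).

\begin{lemma}\label{stab}
If an additive subgroup $M$ of a $V$-module $W$ is stable under the modes of all vectors in a set $S\subseteq V$, then it is stable under the modes of all vectors in the vertex subring generated by $S$.
\end{lemma}
\begin{proof}
The vectors whose modes all preserve $M$ form an additive group containing $\mathbf{1}$. This group is closed under products, since \eqref{jacobi} with $\Y=Y_W$ and $p=0$ expresses $(u_qu')_kw$ as an integer combination of vectors $u_au'_bw$ and $u'_bu_aw$.
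\end{proof}

\section{Tensor powers of $L(\frac{1}{2},0)$}

Let $L(\frac{1}{2},h)$ be the irreducible Virasoro module of central charge $\frac{1}{2}$ and lowest weight $h$. From now on $V=L(\frac{1}{2},0)^{\otimes n}$ and $\Omega=\{1,\ldots,n\}$. The irreducible $V$-modules are
\begin{equation*}
W_H=L(\tfrac{1}{2},h_1)\otimes\cdots\otimes L(\tfrac{1}{2},h_n),\qquad H=(h_1,\ldots,h_n)\in\{0,\tfrac{1}{2},\tfrac{1}{16}\}^n
\end{equation*}
(\cite{DMZ}, \cite{W}, \cite{FHL}). Let $v_H$ span the lowest weight space of $W_H$; for $H=0$ we have $W_H=V$ and take $v_H=\mathbf{1}$. The conformal vector $\omega^{(i)}$ of the $i$th factor has modes $L^{(i)}(m)=\omega^{(i)}_{m+1}$, which give $n$ commuting Virasoro actions of central charge $\frac{1}{2}$. These operators generate $W_H$ from $v_H$, and they satisfy $L^{(i)}(0)v_H=h_iv_H$ and $L^{(i)}(m)v_H=0$ for $m>0$.

The module $W_H$ has a unique bilinear form with
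\begin{equation}\label{form}
(v_H,v_H)=1,\qquad (L^{(i)}(m)w,w')=(w,L^{(i)}(-m)w'),
\end{equation}
and this form is symmetric and nondegenerate. It is the usual invariant form, the tensor product of the Shapovalov forms of the factors. (The graded dual of $L(\frac{1}{2},h)$, with $L(m)$ acting as the transpose of $L(-m)$, is irreducible of lowest weight $h$ and hence isomorphic to $L(\frac{1}{2},h)$.) Distinct weight spaces are orthogonal, so the form is nondegenerate on each of these finite-dimensional spaces.

A \textit{binary linear code} $\cC$ is a nonempty family of subsets of $\Omega$ closed under symmetric difference, written $S+T$. For $T\subseteq\Omega$, put $\varepsilon_i(T)=-1$ if $i\in T$ and $\varepsilon_i(T)=1$ otherwise, and define
\begin{equation*}
\omega_T=\sum_{i=1}^n\varepsilon_i(T)\,\omega^{(i)},\qquad L_T(m)=\sum_{i=1}^n\varepsilon_i(T)L^{(i)}(m).
\end{equation*}
Thus $\omega_\emptyset$ is the conformal vector $\omega$ of $V$. The operator $L_T(m)=(\omega_T)_{m+1}$ lowers weights by $m$ and is adjoint to $L_T(-m)$. Since $\varepsilon_i(S)\varepsilon_i(T)=\varepsilon_i(S+T)$, summing the Virasoro relations of the factors gives
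\begin{equation}\label{comm}
[L_S(p),L_T(q)]=(p-q)L_{S+T}(p+q)+\frac{n-2|S+T|}{4}\binom{p+1}{3}\delta_{p+q,0}.
\end{equation}

\section{Integral forms in $L(\frac{1}{2},0)^{\otimes n}$ and its modules}

For the rest of the paper, $n\in4\Z$ and $\cC$ is a binary linear code such that
\begin{enumerate}
\item[(a)] $|T|$ is even for every $T\in\cC$;
\item[(b)] for any distinct $i,j\in\Omega$, some $T_{ij}\in\cC$ contains exactly one of $i$ and $j$.
\end{enumerate}
Every code allowed in \cite{M1} Theorem 5.3 has these properties. By (a), all coefficients in \eqref{comm} are integers when $S,T\in\cC$.

Let $V_\cC$ be the vertex subring generated by the $\omega_T$ for $T\in\cC$, and let $W_{H,\cC}$ be the $V_\cC$-submodule of $W_H$ generated by $v_H$. Since $u=u_{-1}\mathbf{1}$, we have $W_{0,\cC}=V_\cC$.

\begin{theo}\label{main}
The vertex subring $V_\cC$ is an integral form of $V$ containing $\omega$. The submodule $W_{H,\cC}$ is an integral form of $W_H$ if and only if
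\begin{equation}\label{cond}
\sum_{i=1}^n\varepsilon_i(T)h_i\in\Z\qquad\text{for all }T\in\cC.
\end{equation}
In this case, $W_{H,\cC}$ is the $\Z$-span of the vectors
\begin{equation}\label{words}
L_{T_1}(-m_1)\cdots L_{T_k}(-m_k)v_H,\qquad k\geq0,\quad T_1,\ldots,T_k\in\cC,\quad m_1,\ldots,m_k>0.
\end{equation}
\end{theo}
\begin{proof}
The first assertion is the case $H=0$ of the second, together with $\omega=\omega_\emptyset$. Note that the number in \eqref{cond} is the eigenvalue of $L_T(0)$ on $v_H$. Assume \eqref{cond}, and let $M$ be the $\Z$-span of the vectors \eqref{words}. Then $M$ is graded by weight, with lowest component $\Z v_H$.

\smallskip
\textit{Step 1: $M=W_{H,\cC}$.} We show by induction on $k$ that $L_S(p)$ sends \eqref{words} into $M$ for all $S\in\cC$ and $p\in\Z$. The case $k=0$ is clear, using \eqref{cond} when $p=0$. For the inductive step, \eqref{comm} gives
\begin{equation*}
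L_S(p)L_T(-m)w\in L_T(-m)L_S(p)w+\Z\,L_{S+T}(p-m)w+\Z w\subseteq M.
\end{equation*}
So $M$ is a $V_\cC$-module by Lemma \ref{stab}. Since $v_H\in M\subseteq W_{H,\cC}$, the two modules are equal.

\smallskip
\textit{Step 2: $M$ spans $W_H$.} For $i\neq j$, the sum $\sum_{T\in\cC}\varepsilon_i(T)\varepsilon_j(T)$ vanishes, because the substitution $T\mapsto T+T_{ij}$ changes its sign. Hence
\begin{equation*}
|\cC|\,L^{(i)}(m)=\sum_{T\in\cC}\varepsilon_i(T)L_T(m).
\end{equation*}
The complex span of $M$ is therefore stable under every $L^{(i)}(m)$, so it is all of $W_H$.

\smallskip
\textit{Step 3: $M$ is the $\Z$-span of a homogeneous basis.} For $w\in M$, Step 1 gives
\begin{equation*}
\big(L_{T_1}(-m_1)\cdots L_{T_k}(-m_k)v_H,\,w\big)=\big(v_H,\,L_{T_k}(m_k)\cdots L_{T_1}(m_1)w\big)\in(v_H,M)=\Z,
\end{equation*}
so $(M,M)\subseteq\Z$. Let $E$ be a weight space of $W_H$. By Step 2, $E$ has a basis $b_1,\ldots,b_d$ contained in $M$. The map
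\begin{equation*}
M\cap E\longrightarrow\Z^d,\qquad w\longmapsto\big((b_1,w),\ldots,(b_d,w)\big)
\end{equation*}
is injective because the form is nondegenerate on $E$. Thus the group $M\cap E$ is generated by at most $d$ vectors. These vectors span the $d$-dimensional space $E$, so they are a basis of it. This proves that $W_{H,\cC}$ is an integral form.

\smallskip
Conversely, if $W_{H,\cC}$ is an integral form, then $W_{H,\cC}\cap\C v_H$ is an infinite cyclic group preserved by $L_T(0)$. The eigenvalue of $L_T(0)$ on it must be an integer, which is \eqref{cond}.
\end{proof}

\begin{exam}
The module results of \cite{M1} (Propositions 6.1 and 6.5) are special cases. Suppose $h_i=\frac{1}{2}$ for $i$ in a set $S$ of even size and $h_i=0$ otherwise. Then the number in \eqref{cond} is $\frac{1}{2}|S|-|S\cap T|$, an integer for every $T$. Next suppose $n=16$ and every $h_i=\frac{1}{16}$. Then the number is $1-\frac{1}{8}|T|$. Identify $\Omega$ with $\mathbb{F}_2^4$ and let $\cC$ consist of the supports of the affine functions; up to relabelling, this is the code $\cC_{16}$ of \cite{M1}. Its words have size $0$, $8$ or $16$ and they separate points, so (a), (b) and \eqref{cond} all hold.
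\end{exam}

\section{Contragredients and integral intertwining operators}

We identify $W_H$ with its contragredient by means of \eqref{form}. When $W_{H,\cC}$ is an integral form, its graded $\Z$-dual is then
\begin{equation*}
W_{H,\cC}'=\{w\in W_H\mid(w,W_{H,\cC})\subseteq\Z\}.
\end{equation*}
This is again an integral form. Indeed, it is the $\Z$-span of the dual homogeneous basis, and it is stable under each $L_T(m)$, $T\in\cC$, by adjointness, so Lemma \ref{stab} applies.

\begin{theo}\label{intw}
For $r=1,2,3$, suppose that $M^{(r)}=W_{H^{(r)},\cC}$ is an integral form of $W_{H^{(r)}}$, and write $v_{(r)}=v_{H^{(r)}}$. An intertwining operator $\Y$ of type $\binom{W_{H^{(3)}}}{W_{H^{(1)}}\,W_{H^{(2)}}}$ is integral with respect to $M^{(1)}$, $M^{(2)}$ and $(M^{(3)})'$ if and only if the coefficient of $\Y(v_{(1)},x)v_{(2)}$ that lies in the lowest weight space belongs to $\Z v_{(3)}$.
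\end{theo}
\begin{proof}
Set $F(w_{(1)},w_{(2)},w_{(3)})=(\Y(w_{(1)},x)w_{(2)},w_{(3)})$. The first condition says that $F$ maps $M^{(1)}\times M^{(2)}\times M^{(3)}$ into $\Z\{x\}$. The second says that $F(v_{(1)},v_{(2)},v_{(3)})\in\Z\{x\}$. So the first implies the second, and we prove the converse.

Given a triple $(w_{(1)},w_{(2)},w_{(3)})$ and $T\in\cC$, let $F_r(k)$ denote the value of $F$ after $w_{(r)}$ is replaced by $L_T(k)w_{(r)}$. Take integers with $m_1+m_2+m_3=-1$, and apply \eqref{jacobi} with $u=\omega_T$, $q=m_1+1$ and $p=m_2+1$. Then $u_{q+j}=L_T(m_1+j)$ and $u_{p+j}=L_T(m_2+j)$, while $u_{p+q-j}$ is adjoint to $L_T(m_3+j)$. Pairing with $w_{(3)}$ gives the finite relation
\begin{multline}\label{ward}
\sum_{j\geq0}\bigg[\binom{p}{j}x^{p-j}F_1(m_1+j)+\binom{q}{j}(-x)^{q-j}F_2(m_2+j)\\
-\binom{q}{j}(-x)^jF_3(m_3+j)\bigg]=0.
\end{multline}
All its coefficients lie in $\Z[x,x^{-1}]$, and the three with $j=0$ are units of this ring.

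Call $\mathrm{wt}\,w-\mathrm{wt}\,v_{(r)}$ the \textit{level} of a homogeneous vector $w\in M^{(r)}$. We prove that $F$ takes values in $\Z\{x\}$ on homogeneous triples by induction on the total level $N$. By \eqref{words}, the vectors of level $0$ in $M^{(r)}$ form $\Z v_{(r)}$, so the case $N=0$ is the hypothesis.

If $N>0$, some argument, say the $r$th, has positive level. By \eqref{words} and additivity, we may assume that it is $L_T(-m)w_{(r)}$ with $m>0$ and $w_{(r)}\in M^{(r)}$ homogeneous. The value in question is then $F_r(-m)$, formed from a triple of total level $N-m$. In \eqref{ward}, take $m_r=-m$ and let the other two indices be $0$ and $m-1$. Every term other than $F_r(-m)$ involves some $F_s(k)$ with $k>-m$. This is a value of $F$ on a triple in $M^{(1)}\times M^{(2)}\times M^{(3)}$ of total level $N-m-k<N$, so it lies in $\Z\{x\}$ by induction. Since the coefficient of $F_r(-m)$ is a unit, $F_r(-m)\in\Z\{x\}$ as well.
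\end{proof}

\begin{rema}
The cross-bracket recursion in \cite{M1} Lemma 7.3 is the case $q=1$, $w_{(1)}=v_{(1)}$ of \eqref{jacobi} with $u=\omega_T$. Allowing all $q$ and all $w_{(1)}$ is what lets one induction reach the three arguments.
\end{rema}

\section{Application to framed vertex operator algebras}

Let $U$ be a vertex operator algebra containing $V$, with the same conformal vector. By \cite{DMZ}, $U$ is a finite direct sum of irreducible $V$-modules $U_a\cong W_{H_a}$. Suppose that every $H_a$ satisfies \eqref{cond}, and choose lowest weight vectors $v_a\in U_a$. Give $U$ the orthogonal sum of the forms \eqref{form}. Let $U_\cC$ be the $V_\cC$-submodule generated by the $v_a$, and let $U_\cC'$ be its graded $\Z$-dual. We recover \cite{M1} Theorem 8.1:

\begin{corol}
If $(Y(v_a,x)v_b,v_c)\in\Z[x,x^{-1}]$ for all $a,b,c$, then $Y(U_\cC,x)U_\cC\subseteq U_\cC'((x))$.
\end{corol}
\begin{proof}
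Restricting $Y$ to $U_a\otimes U_b$ and projecting to $U_c$ gives an intertwining operator among $V$-modules. Apply Theorems \ref{main} and \ref{intw} to each of these operators.
\end{proof}

\end{document}
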